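\documentclass[aps,pra,onecolumn,nobibnotes]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,physics}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\F}{\mathcal F}
\newcommand{\tO}{\tilde O}

\begin{document}
\title{Time optimal quantum state engineering with bounded light--matter coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum wind control prepares Fock and cat states of the quantum Rabi model at a speed limit, but it requires an extra Hamiltonian that couples the initial state directly to the target. Here we solve the time-optimal problem, to leading order in the size of the target, when the only controls are an arbitrary qubit drive and a coupling bounded by $\lambda_m$. For every large target that occupies a sufficiently small fraction of phase space, the best fidelity at time $T$ is asymptotically the Husimi weight of the target in the disc of radius $2\lambda_mT/\pi$. In particular, the minimum time for the Fock state $\ket n$ is $(\pi/2+o(1))\sqrt n/\lambda_m$. This is half the duration of the Law--Eberly ladder, and shorter than any Jaynes--Cummings protocol with the same coupling. The same constant holds for entangled Fock superpositions and multicomponent cat states. The protocol is deterministic and makes no rotating-wave approximation. Measurements of the qubit and feedback cannot improve its leading order.
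\end{abstract}
\maketitle

\section{Introduction}

Bosonic error correction and quantum metrology call for large nonclassical states of a cavity, which must be prepared before decoherence destroys them. When the nonlinearity is supplied by a qubit, driving the qubit is comparatively easy and the scarce resource is the light--matter coupling. One would therefore like to know the shortest preparation time at a given maximum coupling $\lambda_m$.

Edmunds and Abah~\cite{EA} recently applied quantum wind control~\cite{Garcia} to the Rabi model and obtained Fock states and entangled cat states at unit fidelity. Their control is a rank-two operator built from the initial and final states, such as $\ketbra{e,n}{g,0}+\mathrm{h.c.}$ It saturates the Mandelstam--Tamm bound for that operator. The Rabi model does not contain such an $n$-photon term, so the time needed with the interaction it does contain is left open.

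For linear coupling, the standard construction is the Law--Eberly ladder~\cite{LE,Hofheinz}. Within the rotating-wave approximation it reaches $\ket n$ in time $\sum_{j\le n}\pi/(2\lambda_m\sqrt j)\sim\pi\sqrt n/\lambda_m$. Optimized pulses and conditional-displacement circuits perform well for moderate photon numbers~\cite{Rojan,Eickbusch,Singh}. In the other direction, energy-growth estimates~\cite{Furches} give $T\ge\sqrt n/\lambda_m$. The closest rigorous construction is that of Zhou and Lucas~\cite{ZL}, who prepare $N$-component cats of amplitude $\alpha$ in time $\Theta(|\alpha|)$ for each fixed prime $N$. Optimal scalings are also known for state transfer~\cite{Furches} and, nearly, for phase gates~\cite{Yang}. None of these results identifies the leading constant. Sublinear circuit depths are available with number-selective gates~\cite{Roy}, but depth does not measure the coupling time.

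In this paper we determine the leading constant for a broad class of targets, by proving a speed limit and constructing a protocol that attains it. The protocol transports a coarse image of the target at the maximum speed and adds the fine structure afterwards. Its main ingredient performs different operations at $K$ places in phase space in a time of order $\sqrt K$, up to logarithms.

Several tools are borrowed. Treating local drives as free follows Ref.~\cite{KBG}. Amplifying a displacement by periodic qubit flips is known~\cite{Tian}, as is the Fourier synthesis of oscillator Hamiltonians~\cite{GuoPeano,TGIFS}. Circular paths in Fourier space come from selective excitation in magnetic resonance~\cite{Pauly}. We combine them with randomized product formulas~\cite{Campbell} and the random-sign method of Salem and Zygmund~\cite{SZ}.

Section~\ref{sec:model} presents the model and the speed limit, and Sec.~\ref{sec:protocol} the protocol. Section~\ref{sec:states} applies both to nonclassical states. Section~\ref{sec:robust} examines robustness to changes in the control model, and Sec.~\ref{sec:end} concludes.

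\section{Model and speed limit}\label{sec:model}

The driven Rabi Hamiltonian is ($\hbar=1$)
\begin{equation}\label{H}
H(t)=\omega_c a^\dagger a+\lambda(t)\sigma_x(a+a^\dagger)+\mathbf u(t)\cdot\boldsymbol\sigma,\qquad |\lambda(t)|\le\lambda_m .
\end{equation}
The controls are piecewise continuous, and $\mathbf u$ is otherwise unrestricted. The qubit frequency is $2u_z$. We set $\omega_c=1$ and fix any $\lambda_m>0$; constants may depend on $\lambda_m$. The initial state is $\ket{g,0}$, and the optimal fidelity for a normalized target $\Psi$ is
\begin{equation}
\F(T,\Psi)=\sup_{\lambda,\mathbf u}|\braket{\Psi}{\Psi(T)}|^2 .
\end{equation}

Displacements $D(\alpha)=e^{\alpha a^\dagger-\bar\alpha a}$ obey $D(\alpha)D(\beta)=e^{i\,\mathrm{Im}(\alpha\bar\beta)}D(\alpha+\beta)$. For a measurable set $\Omega\subset\mathbb C$, define
\begin{equation}
P_\Omega=\int_\Omega\frac{d^2\alpha}{\pi}\ketbra{\alpha},\qquad
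W_\Psi(\Omega)=\mel{\Psi}{P_\Omega}{\Psi}=\int_\Omega Q_\Psi(\alpha)\,d^2\alpha .
\end{equation}
Here $Q_\Psi$ is the Husimi function of the cavity and $P_{\mathbb C}=1$.

We work in the interaction picture of $a^\dagger a$. If $\mathbf u=0$ on an interval $I$, the evolution is exactly $D(\sigma_x\beta)$ up to a global phase, with
\begin{equation}\label{beta}
\beta=-i\int_I\lambda(t)e^{it}dt .
\end{equation}
Call a unitary \emph{attainable} in a given time if, up to a phase, it is a strong limit of propagators of that duration. Such limits do not change $\F$. Short strong pulses make all qubit rotations attainable at no cost in time. We may therefore use $Z(\beta)=D(\sigma_z\beta)$ in place of $D(\sigma_x\beta)$. Conversely, by the Trotter formula every propagator is a strong limit of products of qubit rotations and the conditional displacements~\eqref{beta}.

The possible values of $\beta$ form a compact convex set $B_I$ with support function
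\begin{equation}
h_I(\theta)=\max_{\beta\in B_I}\mathrm{Re}(\beta e^{-i\theta})=\lambda_m\int_I|\sin(t-\theta)|\,dt .
\end{equation}
For $|I|\le\pi$ we have $h_I\ge4\lambda_m\sin^2(|I|/4)$, and for $|I|=\pi$ the set $B_I$ is the disc of radius $2\lambda_m$. Hence, from any starting time,
\begin{equation}\label{cost}
Z(\beta)\ \text{is attainable in time }O(|\beta|^{1/2}+|\beta|).
\end{equation}

\begin{theorem}[Speed limit]\label{thm:lower}
Let $r=2\lambda_m(T/\pi+1)$. Every control satisfies $Q_{\Psi(T)}(\alpha)\le\pi^{-1}e^{-(|\alpha|-r)^2}$ for $|\alpha|\ge r$. Consequently, for every target and every $b\ge1$,
\begin{equation}\label{lower}
\sqrt{\F(T,\Psi)}\le\sqrt{W_\Psi(\{|\alpha|\le r+b\})}+\sqrt{1+r}\;e^{-b^2/2}.
\end{equation}
\end{theorem}

\begin{proof}
We use exponential weights, in the manner of Combes and Thomas~\cite{CT}. Let $X_\theta=ae^{-i\theta}+a^\dagger e^{i\theta}$ and $\nu\ge0$. Qubit rotations preserve $\|e^{\nu X_\theta}\Phi\|$, and $Z(\beta)$ multiplies it by at most $\exp(2\nu|\mathrm{Re}(\beta e^{-i\theta})|)$. For coherent states, $\|e^{\pm\nu X_\theta}\ket\alpha\|=\exp(\pm2\nu\,\mathrm{Re}(\alpha e^{-i\theta})+\nu^2)$. Therefore
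\begin{equation}\label{moment}
\|e^{\nu X_\theta}\Psi(T)\|\le e^{2\nu h_{[0,T]}(\theta)+\nu^2}\le e^{2\nu r+\nu^2}.
\end{equation}
This passes from finite products to their limits by Fatou's lemma. With $\theta=\arg\alpha$, the Cauchy--Schwarz inequality gives $\sqrt{\pi Q_{\Psi(T)}(\alpha)}\le e^{-2\nu(|\alpha|-r)+2\nu^2}$. The choice $\nu=(|\alpha|-r)/2$ proves the first claim.

The Husimi weight of $\Psi(T)$ outside the disc $\Omega$ of radius $r+b$ is then at most $2\int_b^\infty(r+x)e^{-x^2}dx\le(1+r)e^{-b^2}$. Insert $1=P_\Omega+(1-P_\Omega)$ into $\braket{\Psi}{\Psi(T)}$ and apply Cauchy--Schwarz to each term to obtain Eq.~\eqref{lower}.
\end{proof}

\section{Time-optimal control protocol}\label{sec:protocol}

Qubit flips at every half period move a single wave packet at the mean speed $2\lambda_m/\pi$. A Fock state, however, fills a whole ring. All of its parts must travel in different directions at this speed, under one common drive, and arrive with the right phases. Our main result shows that this is possible.

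\begin{theorem}[Attainability]\label{thm:upper}
There are an absolute constant $c$ and a constant $C=C(\lambda_m)$ with the following property. Let $R\ge C$ and $CR^{-1/2}\le\varepsilon<1$. Let $\Omega\subset\{|\alpha|\le R\}$ be a measurable set covered by $K\ge1$ unit discs. Then every qubit--cavity target satisfies
\begin{equation}\label{upper}
\F(T,\Psi)\ge W_\Psi(\Omega)-\varepsilon
\quad\text{whenever}\quad
T\ge\frac{\pi R}{2\lambda_m}+CR^{13/14}+C\varepsilon^{-2}\sqrt K\,\ln^cR .
\end{equation}
\end{theorem}

The rest of this section is the proof. We may assume $K=O(R^2)$. Passing to the interaction picture rotates $\Psi$ and $\Omega$ together, and unused time is spent with all controls off.

Put $L=\ln R$. The symbol $\tO$ hides fixed powers of $L$. A quantity is \emph{negligible} if it is $O(R^{-p})$ for every $p$, uniformly in the target, and $\simeq$ denotes equality up to a term of negligible norm. With $\sigma_+=\ketbra{e}{g}$, we shall use the identity
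\begin{equation}\label{conj}
e^{-i[x\sigma_+D(k)+\mathrm{h.c.}]}=Z(k/2)\,e^{-i(x\sigma_++\mathrm{h.c.})}\,Z(-k/2),\qquad x,k\in\mathbb C .
\end{equation}

\subsection{Parallel control in phase space}

A cavity vector $v$ is \emph{localized at} $z$ if $\|v\|\le1$ and the component of $D(-z)v$ with more than $L^3$ photons is negligible. An operator is \emph{local at} $z$ if it is a sum of at most two terms $\frac\pi2\ketbra{v}{v'}$ with $v,v'$ localized at $z$.

\begin{lemma}\label{lem:parallel}
Let $z_j$ be $O(K)$ points of modulus $O(R)$ at mutual distances at least $1$, and let $G_j$ be local at $z_j$. For signs $s_j=\pm1$, put
\[
G=\sum_js_jG_j,\qquad H_G=\sigma_+G+\sigma_-G^\dagger .
\]
At least three quarters of the sign choices have the following property. For every unit vector $\Phi$ and every $\delta\in[R^{-1},1]$, some unitary $V$ attainable in time $\tO(\delta^{-2}\sqrt K)$ satisfies $\|V\Phi-e^{-iH_G}\Phi\|\le\delta$.
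\end{lemma}

\begin{proof}
\emph{Step 1: decomposition into circles.} Translate each $G_j$ to the origin and discard the negligible components above $n=L^3$ photons. The Weyl expansion~\cite{CG} reads
\[
\ketbra{v}{v'}=\int\frac{d^2k}{\pi}\mel{v'}{D(-k)}{v}D(k).
\]
The bound $\|X_\theta^pv\|\le(2\sqrt{n+p})^p$ gives $\|e^{\pm X_\theta}v\|=O(e^{4\sqrt n})$, and likewise for $v'$. Inserting $e^{-X_\theta}e^{X_\theta}$ with $\theta=\arg k$ shows that $\mel{v'}{D(-k)}{v}=O(e^{8\sqrt n-2|k|})$. A smooth cutoff between $|k|=L^2$ and $2L^2$ therefore has a negligible effect. The matrix element is also bounded by $1$ and has gradient $O(\sqrt n+|k|)$. So we may take
\begin{equation}
G=\int\Gamma(k)D(k)\,d^2k,\qquad \Gamma(k)=\sum_js_j\Gamma_j(k)e^{2i\,\mathrm{Im}(z_j\bar k)},
\end{equation}
where each $\Gamma_j$ is supported in $|k|\le2L^2$ and $|\Gamma_j|+|\nabla\Gamma_j|=\tO(1)$.

Let $\rho=2\lambda_m$, and let $\mathcal D$ be the disc $|\gamma|\le2L^2+\rho$, of area $|\mathcal D|$. For $\gamma\in\mathcal D$ and $0\le t\le2\pi$, define
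\begin{equation}
k_t=\gamma+\rho e^{it},\qquad f^\gamma_t=\frac{|\mathcal D|}{2\pi}\Gamma(k_t)D(k_t),\qquad \Xi^\gamma_t=\int_0^tf^\gamma_\tau\,d\tau .
\end{equation}
If $\gamma$ is uniformly distributed in $\mathcal D$, then $\mathbb E_\gamma\Xi^\gamma_{2\pi}=G$.

\emph{Step 2: cancellation by random signs.} We claim that, with probability at least $3/4$ over independent uniform signs,
\begin{equation}\label{random}
\sup_{\gamma,t}\|f^\gamma_t\|=\tO(K^{1/2}),\qquad \sup_{\gamma,t}\|\Xi^\gamma_t\|=\tO(K^{1/4}).
\end{equation}
Antinormal ordering gives $D(\kappa)=e^{|\kappa|^2/2}\int\frac{d^2\alpha}{\pi}e^{-2i\,\mathrm{Im}(\alpha\bar\kappa)}\ketbra\alpha$. Apply it with $\kappa=\rho e^{it}$ after factoring $D(\gamma)$ out of $D(k_t)$. Since $P_{\mathbb C}=1$, this yields $\|\Xi^\gamma_t\|\le\tO(1)\sup_\alpha|\sum_js_j\xi_j|$, where
\[
\xi_j=e^{2i\,\mathrm{Im}(z_j\bar\gamma)}\int_0^t\Gamma_j(k_\tau)\,
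e^{2i\rho\,\mathrm{Im}[(z_j-\alpha-\gamma/2)e^{-i\tau}]}\,d\tau .
\]
The phase is a sinusoid in $\tau$. For such phases van der Corput's lemma~\cite{Stein} states that
\[
\Big|\int_0^t\phi(\tau)e^{iA\sin(\tau-\tau_0)}d\tau\Big|
\le\frac{O(1)}{\sqrt{1+|A|}}\sup(|\phi|+|\phi'|),\qquad 0\le t\le2\pi .
\]
Thus $|\xi_j|^2\le\tO(1)/(1+|z_j-\alpha-\gamma/2|)$. Any disc of radius $x$ contains $O((1+x)^2)$ of the $z_j$. Ordering them by distance from $\alpha+\gamma/2$ gives
\[
\sum_j|\xi_j|^2\le\tO(1)\sum_{l\le O(K)}l^{-1/2}=\tO(\sqrt K).
\]
By Hoeffding's inequality, at fixed $(\gamma,t,\alpha)$ we have $|\sum_js_j\xi_j|\le L(\sum_j|\xi_j|^2)^{1/2}$ except with probability $4e^{-L^2/4}$. On $|\alpha|\le R^5$ the sum has Lipschitz constant $R^{O(1)}$ in $(\gamma,t,\alpha)$. A union bound over a grid of $R^{O(1)}$ points therefore makes the estimate uniform there. For $|\alpha|>R^5$ we have $\sum_j|\xi_j|=\tO(R^{-1/2})$ for all signs. This proves the second bound in Eq.~\eqref{random}. The same argument applied to $\Gamma(k)$, a sum of $O(K)$ terms of size $\tO(1)$, proves the first. Fix signs for which both hold.

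\emph{Step 3: one circle per cavity period.} Let $f_t$ be a constant multiple of $f^\gamma_t$, and let $U[f]$ be the propagator of $\sigma_+f_t+\sigma_-f_t^\dagger$ over $[0,2\pi]$. Discretize time and apply Eq.~\eqref{conj} to each factor. Between the qubit rotations at consecutive times $t<t'$ stands, up to a phase,
\[
Z\big((k_t-k_{t'})/2\big)=Z\Big(-i\lambda_m\int_t^{t'}e^{i\tau}d\tau\Big).
\]
By Eq.~\eqref{beta} this is the evolution at full coupling. Hence $U[f]$ consists of $Z(-k_0/2)$, one driven cavity period starting at a multiple of $2\pi$, and $Z(k_0/2)$. It is attainable in time $\tO(1)$, and so is $U[f^\dagger]=\sigma_xU[f]\sigma_x$.

Take $f=f^\gamma/2N$ and $\Xi=\Xi^\gamma/2N$. Here $N$ is an integer large enough that $\int_0^{2\pi}\|f_t\|dt\le1$ for every $\gamma$, for which $\tO(\sqrt K)$ suffices. Put $\mu=\sup_{\gamma,t}\|\Xi_t\|=\tO(K^{1/4}/N)$. The Dyson terms of $U[f]$ of orders one and two have norm at most $\mu$. In a term of order $p\ge3$, integrate over the earliest and the latest time first. This bounds the term by $2\mu^2/(p-2)!$. Multiplying the two series gives
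\begin{equation}\label{pair}
U[f^\dagger]U[f]=1-i\sigma_x(\Xi_{2\pi}+\Xi_{2\pi}^\dagger)
-\iint_{\tau<t}(f_tf_\tau^\dagger+f_t^\dagger f_\tau)\,d\tau\,dt+O(\mu^2).
\end{equation}
We have $f_t^\dagger f_\tau=[1+E(\tau,t)]f_\tau f_t^\dagger$, where $E(\tau,t)=e^{2i\,\mathrm{Im}(k_\tau\bar k_t)}-1$. The double integral is therefore $\Xi_{2\pi}\Xi_{2\pi}^\dagger$ plus
\[
\iint_{\tau<t}E\,f_\tau f_t^\dagger\,d\tau\,dt
=-\int_0^{2\pi}d\tau\;\Xi_\tau\int_\tau^{2\pi}dt\;(\partial_\tau E)\,f_t^\dagger .
\]
There are no boundary terms because $E(t,t)=0$ and $\Xi_0=0$. The first and mixed derivatives of $E$ are $\tO(1)$, so a second integration by parts bounds the inner integral by $\tO(\mu)$. The double integral in Eq.~\eqref{pair} is thus $\tO(\mu^2)$.

Repeat the construction with $if$ in place of $f$, and conjugate by the rotation taking $\sigma_x$ to $\sigma_y$. The product of the two results is a unitary, attainable in time $\tO(1)$, of the form
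\begin{equation}
V_\gamma=1-\frac iN\big(\sigma_+\Xi^\gamma_{2\pi}+\mathrm{h.c.}\big)+\tO(\mu^2).
\end{equation}

\emph{Step 4: random choice of circles.} Since $\|H_G\|\le2N\mu$, we have $\mathbb E_\gamma V_\gamma=e^{-iH_G/N}+\tO(\mu^2)$. Let $V=V_{\gamma_N}\cdots V_{\gamma_1}$ with independent uniform $\gamma_l$. Then $\mathbb EV=(\mathbb E_\gamma V_\gamma)^N$, and telescoping a product of contractions gives
\[
\mathbb E\|V\Phi-e^{-iH_G}\Phi\|^2
=2-2\,\mathrm{Re}\langle e^{-iH_G}\Phi|(\mathbb EV)\Phi\rangle
\le2\|\mathbb EV-e^{-iH_G}\|=\tO(\sqrt K/N).
\]
For a suitable $N=\tO(\delta^{-2}\sqrt K)$, some realization has error at most $\delta/2$. The remaining $\delta/2$ absorbs the truncations in Step~1.
\end{proof}

A \emph{comb} is a vector $\sum_j\ket{\chi_j}\ket{z_j}$ with $O(K)$ coherent states whose sites $z_j$ have modulus $O(R)$ and mutual distances at least $L$. Its \emph{weights} $\|\chi_j\|^2$ sum to one. Overlaps between different sites are negligible, so a comb is normalized up to a negligible term.

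\begin{lemma}\label{lem:rotate}
In time $\tO(\delta^{-2}\sqrt K)$ and with error $O(\delta)$, a comb can be turned into any comb that has the same weights on sites $z_j'=z_j+O(1)$.
\end{lemma}

\begin{proof}
Take $G_j=\frac\pi2e^{i\varphi_j}\ketbra{z_j}$ in Lemma~\ref{lem:parallel}. Up to a negligible error, $e^{-iH_G}$ multiplies $\chi_j$ by $-is_j(e^{i\varphi_j}\sigma_++\mathrm{h.c.})$. Precede it by the same operation with all $\varphi_j=0$. Some sign choice is admissible for both operations, and then their product is $-e^{i\varphi_j\sigma_z}$ at site $j$. Global rotations and Euler angles now give an arbitrary element of SU(2) at each site, hence any spinors of the given norms.

To move the sites, first rotate every spinor to a multiple of $\ket g$. Then use $G_j=\frac\pi2\ketbra{z_j'}{z_j}$, which sends $\ket{g,z_j}$ to $-is_j\ket{e,z_j'}$, and rotate again.
\end{proof}

\subsection{Transport at the speed limit}

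Transport needs selective qubit flips that take much less than one period. These are available when the sites are few and far apart. Let $m$ be the power of two with $m\le R^{1/14}<2m$.

\begin{lemma}\label{lem:flip}
Let $Y$ be an $m\times m$ square array, parallel to the axes, with spacing $d\ge R/m^2$. Suppose that each site of a comb lies within $O(1)$ of its own point of $Y$. Then $-i\sigma_x$ can be applied on any chosen set of sites, and the identity on the others, in time $O(m^{-2})$ and with error $O(m^6/R^2)$.
\end{lemma}

\begin{proof}
The Fej\'er kernel $J(x)=\sin^2(\pi x)/[m^2\sin^2(\pi x/m)]$ is a trigonometric polynomial of period $m$ and degree $m-1$. It satisfies $\sum_{l=0}^{m-1}J(x-l)=1$. For the chosen subset $Y'\subset Y$, let
\[
\vartheta(\alpha)=\frac\pi2\sum_{y\in Y'}J\Big(\frac{\mathrm{Re}(\alpha-y)}d\Big)J\Big(\frac{\mathrm{Im}(\alpha-y)}d\Big)
=\sum_kc_ke^{2i\,\mathrm{Im}(k\bar\alpha)} .
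\]
This function takes its maximum $\pi/2$ on $Y'$ and its minimum $0$ on $Y\setminus Y'$, so its gradient vanishes on $Y$. It has fewer than $4m^2$ frequencies, all with $|k|=O(1/d)$. Parseval's identity gives $\sum_k|c_k|\le\pi m$.

The operator $A=\sum_kc_kD(k)$ is Hermitian, and $D(-y)AD(y)=\sum_kc_ke^{2i\,\mathrm{Im}(k\bar y)}D(k)$. On a coherent state of amplitude $O(1)$ we have $D(k)=1+ka^\dagger-\bar ka+O(|k|^2)$. For $y\in Y$ the linear terms cancel, because $\nabla\vartheta(y)=0$. Hence $\|(A-\vartheta(y))\ket z\|=O(m/d^2)$ when $z=y+O(1)$. Since $\sum_j\|\chi_j\|\le m$, the unitary $e^{-i\sigma_xA}$ performs the required flips with error $O(m^2/d^2)=O(m^6/R^2)$.

To implement it, write $\sigma_xA=\sum_kH_k$ with $H_k=c_k\sigma_+D(k)+\mathrm{h.c.}$ We use the following standard bound~\cite{Childs}. If $\sum_k\|H_k\|\le\Lambda\le\ell$, Suzuki's formula of order $2p$ with $\ell$ steps has error $O_p(\Lambda^{2p+1}/\ell^{2p})$ and contains $O_p(\ell)$ exponentials of each $H_k$. Take $\Lambda=\pi m$, $\ell=m^2$ and $p=12$. The error is $O(m^{-23})=O(m^6/R^2)$. There are $O(m^4)$ exponentials, each taking time $O(d^{-1/2})$ by Eqs.~\eqref{cost} and~\eqref{conj}. The total time is $O(m^5R^{-1/2})=O(m^{-2})$.
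\end{proof}

Tile the plane by square \emph{cells} of side $L$, with a vertex at the origin. At most $4K$ cells meet $\Omega$. From now on $z_j$ denotes their centers.

\begin{lemma}\label{lem:comb}
Every comb on these centers can be prepared from $\ket{g,0}$ with error $O(L\delta+R^{-1/2})$ in time
\[
\frac{\pi R}{2\lambda_m}+O(R/m)+\tO(\delta^{-2}\sqrt K).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:rotate}, it suffices to produce the correct weights.

We first describe a \emph{subdivision}. Suppose that a comb occupies centers of a grid of squares of side $\ell\ge2L$. Rotate each spinor to $\sqrt{w_+}\ket e+\sqrt{w_-}\ket g$, where $w_\pm$ are the weights wanted in the right and left halves of its square. Apply $Z(\ell/4)$. Repeat for the upper and lower halves with $Z(i\ell/4)$. This distributes each weight arbitrarily among the four quadrants, at the cost of time $O(\ell)$ and two uses of Lemma~\ref{lem:rotate}. Sites of zero weight are dropped. The number of occupied sites never decreases, so it stays below its final bound $4K$.

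Let $\Delta=2^pL$, with $p$ the least integer such that $m\Delta>2R$. Then $\Delta=O(R/m)$. The $m\times m$ block of squares of side $\Delta$ centered at the origin covers $\Omega$. Let $Y$ be the set of their centers. Give each $y\in Y$ the total weight wanted in its square. Points of nonzero weight satisfy $|y|\le R+\Delta$. The protocol has three stages.

(i) Starting from the square of side $\Delta$ centered at the origin, subdivide $\log_2m$ times. This places the weight of each $y$ at $y/m$. Rotate all spinors to multiples of $\ket e$.

(ii) Carry each site from $y/m$ to $y$, as follows. Divide every half period into $m$ equal slots. Each slot begins with the flips of Lemma~\ref{lem:flip}, of common duration $\tau=O(m^{-2})$. The rest of the slot is spent at $|\lambda|=\lambda_m$, with the sign of $\lambda$ alternating between half periods. In every half period, slot $l=0,\dots,m-1$ then applies $Z(\beta_l)$ with
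\[
\beta_l=\beta_0e^{i\pi l/m},\qquad |\beta_0|=2\lambda_m\sin\Big(\frac\pi{2m}-\frac\tau2\Big).
\]
The flips decide separately for each site whether it moves by $+\beta_l$ or $-\beta_l$. The set $\{\sum_lx_l\beta_l:-1\le x_l\le1\}$ is a regular $2m$-gon with inradius
\[
r_0=|\beta_0|\cot\frac{\pi}{2m}=2\lambda_m[1-O(1/m)].
\]
Use $q=\lceil(R+\Delta)/r_0\rceil$ half periods. For each occupied $y$, we can write $(1-1/m)y/q=\sum_lx_l(y)\beta_l$ with $|x_l(y)|\le1$. For each pair $(y,l)$, choose the signs in successive half periods so that the sum of the first $q'$ signs stays within $2$ of $q'x_l(y)$. Choosing $-1$ when the running excess is positive, and $+1$ otherwise, achieves this.

Since $\sum_l|\beta_l|=O(1)$, throughout half period $q'+1$ every site is within $O(1)$ of its point in the array $[1/m+(1-1/m)q'/q]\,Y$. This array has spacing at least $\Delta/m\ge R/m^2$, so Lemma~\ref{lem:flip} applies in every slot. The stage lasts $\pi q=\pi R/(2\lambda_m)+O(R/m)$. Its $O(Rm)$ flips contribute a total error $O(m^7/R)=O(R^{-1/2})$. Lemma~\ref{lem:rotate} removes the final $O(1)$ offsets.

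(iii) Subdivide from side $\Delta$ down to side $L$.

The displacements in stages (i) and (iii) form geometric series and take time $O(\Delta)$. Lemma~\ref{lem:rotate} is used $O(L)$ times. The errors add because every operation is unitary.
\end{proof}

\subsection{Conversion to the target state}

It remains to turn a comb into the target $\Psi=\ket g\psi_g+\ket e\psi_e$. Let $P_j$ be the operator $P_{\Omega_j}$ of the cell $\Omega_j$ centered at $z_j$. For $\sigma=g,e$, define
\begin{equation}
w_{j\sigma}=\mel{\psi_\sigma}{P_j}{\psi_\sigma},\qquad
v_{j\sigma}=\frac{P_j\psi_\sigma}{\sqrt{w_{j\sigma}}},\qquad
w=\sum_{j,\sigma}w_{j\sigma}\ge W_\Psi(\Omega),
\end{equation}
with $v_{j\sigma}=0$ if $w_{j\sigma}=0$. We may assume $w\ge\varepsilon$, since otherwise there is nothing to prove. The Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
\ketbra{v_{j\sigma}}\le P_j .
\end{equation}
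After translation by $-z_j$, the coherent states in $P_j$ have mean photon number at most $L^2/2$. Their Poisson tails above $L^3$ are negligible, so $v_{j\sigma}$ is localized at $z_j$.

Choose a unit vector $\zeta_j$ orthogonal to $v_{jg}$ and $v_{je}$ in the three-dimensional span of $D(z_j)\ket1$, $D(z_j)\ket2$ and $D(z_j)\ket3$. The vectors $\zeta_j$ and $\ket{z_j}$ together are orthonormal up to negligible terms. The complement of the cell is at distance $L/2$ from $z_j$, so $\mel{\zeta_j}{1-P_j}{\zeta_j}\simeq0$. Together with Eq.~\eqref{CS} and $\zeta_j\perp P_j\psi_\sigma$, this gives $\braket{\zeta_j}{v_{j'\sigma}}\simeq0$ for all $j'$ and $\braket{\zeta_j}{\psi_\sigma}\simeq0$.

Take signs $s_j$ that are admissible in Lemma~\ref{lem:parallel} for $G_j=\frac\pi2(\ketbra{\zeta_j}{v_{jg}}+\ketbra{v_{je}}{\zeta_j})$. Then $H_G=\frac\pi2(M+M^\dagger)$, where
\begin{equation}
M=\sum_js_j\big(\ketbra{e,\zeta_j}{g,v_{jg}}+\ketbra{g,\zeta_j}{e,v_{je}}\big).
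\end{equation}
The orthogonality relations, Eq.~\eqref{CS} and $\sum_jP_j\le1$ imply
\begin{equation}\label{M}
M^2\simeq0,\qquad M^\dagger\Psi\simeq0,\qquad
M^\dagger M\simeq\sum_{j,\sigma}\ketbra{\sigma,v_{j\sigma}}\le1,\qquad \|M\Psi\|^2\simeq w .
\end{equation}
Consider the vector
\begin{equation}
\Phi=\frac{M\Psi}{\sqrt w}=\frac1{\sqrt w}\sum_js_j\big(\sqrt{w_{jg}}\ket e+\sqrt{w_{je}}\ket g\big)\ket{\zeta_j}.
\end{equation}
Expand $e^{-iH_G}M\Psi$ in words in $M$ and $M^\dagger$. The words containing $M^2$ or $M^{\dagger2}$ have total norm $O(\|M^2\|)$. The remaining terms of even order, $(MM^\dagger)^pM\Psi$, have negligible overlap with $\Psi$. Those of odd order are $(M^\dagger M)^{p+1}\Psi$. With $S=(M^\dagger M)^{1/2}$, we obtain
\begin{equation}
\mel{\Psi}{e^{-iH_G}}{\Phi}\simeq-\frac{i}{\sqrt w}\mel{\Psi}{S\sin(\pi S/2)}{\Psi}.
\end{equation}
Now $x\sin(\pi x/2)\ge x^2$ on $[0,1]$. By Eq.~\eqref{M}, the overlap has modulus at least $\sqrt w$, up to a negligible term.

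Finally, $\Phi$ can be produced from a comb. Lemma~\ref{lem:parallel} with $G_j'=\frac\pi2(\ketbra{\zeta_j}{z_j}+\mathrm{h.c.})$ and admissible signs $s_j'$ sends $\ket\chi\ket{z_j}$ to $-is_j'\sigma_x\ket\chi\ket{\zeta_j}$. Prepare the preimage of $\Phi$ by Lemma~\ref{lem:comb}, apply this operation, and then apply $e^{-iH_G}$. If $\delta$ is a small constant times $\varepsilon/L$ and $C$ is large, the total error is at most $\varepsilon/2$. The fidelity is at least $(\sqrt w-\varepsilon/2)^2\ge w-\varepsilon$. Since $R/m=O(R^{13/14})$, the duration is as stated in Eq.~\eqref{upper}. This proves Theorem~\ref{thm:upper}.\hfill$\square$

\section{Generation of nonclassical states}\label{sec:states}

\emph{Fock states} -- The Husimi function of $\ket n$ is $e^{-|\alpha|^2}|\alpha|^{2n}/(\pi n!)$. Its weight outside the annulus $\big||\alpha|-\sqrt n\big|\le\ln n$ decays faster than any power of $n$. This annulus is covered by $K=O(\sqrt n\ln n)$ unit discs. Apply Theorem~\ref{thm:lower} with $b=\ln n$, and Theorem~\ref{thm:upper} with $R=\sqrt n+\ln n$ and $\varepsilon=n^{-1/10}$. For a constant $C'$, they give
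\begin{equation}\label{Fock}
\F(T,\ket{g,n})=
\begin{cases}
O(n^{-p})\ \text{for every }p, & T\le\dfrac{\pi\sqrt n}{2\lambda_m}-C'\ln n,\\[2ex]
1-O(n^{-1/10}), & T\ge\dfrac{\pi\sqrt n}{2\lambda_m}+C'n^{13/28}.
\end{cases}
\end{equation}
Thus every fixed fidelity in $(0,1)$ has minimum time $(\pi/2+o(1))\sqrt n/\lambda_m$, which is half the ladder time.

No protocol within the rotating-wave approximation is as fast. For any $\theta$, the Jaynes--Cummings interaction can be written as
\[
\lambda(\sigma_+a+\sigma_-a^\dagger)
=\frac\lambda2\big[(e^{i\theta}\sigma_++\mathrm{h.c.})X_\theta+(ie^{i\theta}\sigma_++\mathrm{h.c.})X_{\theta+\pi/2}\big].
\]
Only the second term shifts $X_\theta$, so the proof of Theorem~\ref{thm:lower} applies with $r=\lambda_mT/2$. Every Jaynes--Cummings protocol therefore needs $T\ge(2-o(1))\sqrt n/\lambda_m$, whatever the qubit drive. The counter-rotating terms give an asymptotic speedup of at least $4/\pi$, at every fixed ratio $\lambda_m/\omega_c$.

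\emph{Entangled Fock superpositions} -- The targets $(\ket{g,n'}+\ket{e,n})/\sqrt2$ of Ref.~\cite{EA}, with $n'<n$, occupy two annuli. The second line of Eq.~\eqref{Fock} holds unchanged, while at the times in the first line the fidelity is at most $1/2+o(1)$.

More generally, fix $\kappa>0$ and take any qubit--cavity state with photon numbers between $n-n^{1-\kappa}$ and $n$. For an annulus, $P_\Omega$ is diagonal in the Fock basis. The state is therefore concentrated on an annulus with $K=O(n^{1-\kappa}+\sqrt n\ln n)$. Its minimum time is again $(\pi/2+o(1))\sqrt n/\lambda_m$, whatever its amplitudes.

\emph{Cat states} -- Consider the normalized superposition of the $N$ states $\ket*{\alpha e^{2\pi il/N}}$, with arbitrary phases and $2\le N\le|\alpha|$. Neighboring components are at distance at least $4$, so their Gram matrix is bounded below by $1/2$. The state is then concentrated within $\ln|\alpha|$ of the circle of radius $|\alpha|$. Its minimum time is $(\pi/2+o(1))|\alpha|/\lambda_m$, uniformly in $N$. This covers composite and growing $N$, which the construction of Ref.~\cite{ZL} does not. That work also charges for qubit rotations and optimizes the circuit depth, which we do not.

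For the giant entangled cat $\ket G=D(-\sigma_x\eta)\ket{g,0}$ of Ref.~\cite{EA}, the answer is exact at every size:
\begin{equation}
\F(T,G)=1\quad\Longleftrightarrow\quad\eta e^{iT}\in B_{[0,T]} .
\end{equation}
Sufficiency is Eq.~\eqref{beta}. For necessity, note that in the interaction picture $\|e^{\nu X_\theta}G\|\ge2^{-1/2}\exp[2\nu\,\mathrm{Re}(\eta e^{i(T-\theta)})+\nu^2]$. Letting $\nu\to\infty$ in Eq.~\eqref{moment} gives $\mathrm{Re}(\eta e^{i(T-\theta)})\le h_{[0,T]}(\theta)$ for every $\theta$, as required.

\subsection{Trade-off between speed and fidelity}

The asymptotic statements above are cases of one law. Let $\Psi_R$, $R\to\infty$, be targets with $W_{\Psi_R}(\Omega_R)\to1$, where $\Omega_R$ is covered by $o(R^2/\ln^{2c}R)$ unit discs. Suppose that the Husimi distribution of $|\alpha|/R$ converges to a law with distribution function $\mathcal W$. Then at every continuity point $x>0$,
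\begin{equation}\label{law}
\lim_{R\to\infty}\F\Big(\frac{\pi xR}{2\lambda_m},\Psi_R\Big)=\mathcal W(x).
\end{equation}
The upper bound is Theorem~\ref{thm:lower} with $b=\ln R$. For the lower bound, apply Theorem~\ref{thm:upper} to $\Omega_R\cap\{|\alpha|\le x'R\}$ with fixed $x'<x$ and fixed $\varepsilon$. Then let $x'\to x$ and $\varepsilon\to0$.

In this class, only the radial profile of the target matters at leading order. Its phases and its entanglement with the qubit cost no extra time at that order. For a completely arbitrary state with at most $n$ photons, taking $K=O(n)$ still gives time $O(\sqrt n\ln^cn)$ at any fixed accuracy.

\section{Robustness of the results}\label{sec:robust}

\emph{Fixed coupling} -- A $\pi$ pulse about $z$ reverses the effective sign of $\lambda$. Rapid switching between $\pm\lambda_m$ approximates every value of $\beta$ in Eq.~\eqref{beta}. All the results therefore hold with $\lambda(t)\equiv\lambda_m$ and the qubit drive as the only control.

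\emph{Measurement, feedback and qubit noise} -- Such processes can be represented by unitaries on the qubit and on auxiliary systems that are not coupled to the cavity. These unitaries commute with $X_\theta$. Equation~\eqref{moment} is unchanged, so Theorem~\ref{thm:lower} also bounds the fidelity averaged over outcomes. The open-loop protocol is thus optimal at leading order in this larger class.

\emph{Cavity drives} -- A prescribed linear cavity drive of any strength is removed by a time-dependent displacement, which only changes $\mathbf u$. It therefore moves the center of the disc in Theorem~\ref{thm:lower} and leaves its radius unchanged. A disc of radius below $\sqrt n-\ln n$ contains no two antipodal points of the Fock annulus, so it holds Husimi weight at most $1/2+o(1)$. Any fixed fidelity above $1/2$ still requires time $(\pi/2-o(1))\sqrt n/\lambda_m$. This also bounds protocols built from displacements and number-selective gates, whenever their dispersive interaction originates from Eq.~\eqref{H}.

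\section{Conclusions}\label{sec:end}

We have determined the leading-order minimum time for preparing large nonclassical states in the Rabi model with bounded coupling. For targets that are sparse in phase space, Eq.~\eqref{law} gives the whole curve of optimal fidelity against time. For Fock states the optimal constant is $\pi/2$, compared with $\pi$ for the ladder and $1$ for the energy-growth bound.

The results have a definite scope. The qubit drive is unbounded, and the protocol is analyzed without loss. Except for the two-component entangled cat, unit fidelity is reached only as the target grows. The correction terms are not optimized, and we claim no advantage at small photon numbers. It remains open to find the optimal constant for states that fill a finite fraction of phase space, and the Jaynes--Cummings constant for Fock states, which lies between $2$ and $\pi$.

\end{document}
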